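\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Si}{\Sigma}
\newcommand{\La}{\Lambda}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\done}{\ $\Diamond$\medskip}

\begin{document}
\title[Sutured Floer homology in double branched covers]{On sutured Floer homology in double branched covers of thickened surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\noindent Let $F$ be a compact, connected, oriented surface with non-empty boundary, and let $\LL$ be a link in $F\times I$ with diagram $D\subset F$. We call $D$ \emph{alternating} if its regions, the components of $F-D$, are colored black and white in checkerboard fashion so that the $1$-resolution of every crossing joins the two black corners. For a connected diagram in a planar surface this is the usual notion. A region is \emph{punctured} if it meets $\partial F$. We call $D$ \emph{odd} if it has punctured regions of both colors, and \emph{even} otherwise. In an annulus this is the parity of the winding number.

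Let $\Si(\LL)$ be the double cover of $F\times I$ which is branched over $\LL$ and trivial over $F\times\{1\}$, with the preimage of $\partial F\times\{\frac12\}$ as its sutures. Its sutured Floer homology \cite{Ju1}, taken over $\F_2$, splits according to relative $Spin^c$ structures. Projecting to $F$ gives a decomposition
$$
SFH(-\Si(\LL))=\bigoplus_{k\in H_1(F)}SFH(-\Si(\LL),k),
$$
which we normalize in section \ref{sec:floer}.

For an odd diagram in an annulus, this group is two copies of the knot Floer homology of the lifted axis $\widetilde B$ \cite{GW2}. The main theorem of Roberts \cite{Rob1} says that, for a connected alternating diagram, it is isomorphic to the Khovanov skein homology of \cite{APS}, that the knot Floer spectral sequence collapses after two steps, and that $\tau(\widetilde B,\mathfrak s)=0$ for all $\mathfrak s$. The sequel \cite{Rob2} extends the Floer theoretic conclusions to $\Z$-coefficients and to an annular version of quasi-alternating links. Grigsby and Wehrli \cite{GW2} proposed that the relationship between the two theories should extend to every $F$. For a disc with several holes, Winkeler \cite{Win} has defined a Khovanov homology $MKh(\LL)$, graded by $H_1(F)$, which is the skein homology when there is one hole.

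The annular proofs depend on the absence of cancellation: in each annular grading, the homology lies in a single $\Z/2\Z$-grading. This already fails for a pair of pants, where we will find a summand of rank $17$ and Euler characteristic $\pm1$. Nevertheless, the theorem remains true.

\begin{theorem}\label{thm:planar}
Let $F$ be a disc with any number of holes, and let $\LL\subset F\times I$ have a connected alternating diagram, odd or even. Then for each $k\in H_1(F)$
$$
SFH(-\Si(\LL),k)\cong MKh(\LL,k).
$$
For each hole, the Floer and Khovanov spectral sequences which fill in that hole are isomorphic, and only their first differentials can be non-zero.
\end{theorem}

\noindent For one hole and odd winding number this gives Roberts' isomorphism, his collapse, and the vanishing of $\tau$; see section \ref{sec:ex}. We prove the theorem by computing both sides from a small explicit complex $K(D)$, defined in section \ref{sec:skein}. The Floer computation does not need planarity.

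\begin{theorem}\label{thm:genus}
Let $F$ have any genus, and let $\LL\subset F\times I$ have a connected alternating diagram $D$. If $D$ is odd, or $F$ is planar, or $k\neq0$, then
$$
SFH(-\Si(\LL),k)\cong H(K(D),k).
$$
If $D$ is still odd after a component of $\partial F$ is capped off, then the spectral sequence which fills in that component has at most its first differential non-zero.
\end{theorem}

\noindent One case is not settled here: the single grading $k=0$, for an even diagram on a surface of positive genus. There we obtain only the bounds (\ref{eq:bounds}).

In the first half of the paper we define $K(D)$ and compare it with Khovanov homology. In the second half we bound $SFH$ above by $H(K(D))$, and then prove the opposite bound by induction on the crossings. The induction confines any higher differential to two very special families of states, and a Maslov index calculation separates those families.

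Twisting the coefficients in order to remove contractible circles is an idea of Baldwin, Ozsv\'ath and Szab\'o; see \cite{KK} and \cite{BL}. It was brought to Khovanov homology by Roberts \cite{Rob3} and Jaeger \cite{Jae}, and to surfaces by Duong and Roberts \cite{DR}, whose complexes have essentially our generators but a different differential. Our Heegaard diagrams come from bridge presentations, as in \cite{Man}. The grading $\delta$ of section \ref{sec:floer} is a version, for alternating diagrams, of the one used in \cite{Rob1} and conjectured for all links by Greene \cite{Gre}.

\section{A skein complex for alternating diagrams}\label{sec:skein}

\noindent In this section $D$ is alternating but need not be connected. Orient each edge $p$ of $D$ as the boundary of the white regions, and let $b(p)$ and $w(p)$ be the black and white regions beside it. We identify a complete resolution with the set $S$ of crossings given the $1$-resolution. The circles of $S$ cut $F$ into the \emph{regions of $S$}. A \emph{disc} of $S$ is an unpunctured region of $S$ which is homeomorphic to a disc. Thus $S$ has a disc exactly when it has a contractible circle. We call $S$ \emph{strictly live} if it has no disc, and \emph{live} if it either has no disc or consists of a single circle. The two notions agree when $D$ is odd or disconnected.

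\begin{lemma}\label{lem:convex}
The resolutions which have a black disc and are not live are closed under passing to subsets. Those which have a white disc and are not live are closed under passing to supersets. The same holds with ``strictly live'' in place of ``live''.
\end{lemma}

\pf Removing crossings from $S$ cuts the black regions along arcs, and a disc is cut into discs. A resolution with a black disc has more than one circle exactly when its black part is disconnected, and this persists after cutting. Adding crossings to $S$ cuts the white regions in the same way.\done

\noindent A \emph{state} $x$ is a resolution $S_x$ together with a label $x(p)=\pm1$ on each edge, constant along the circles of $S_x$. Its \emph{degree} is the class of $\sum_p x(p)\,p$ in $H_1(F)$. Two states $x,y$ have the same degree exactly when there is an integer-valued function $m$ on the regions of $D$, vanishing on the punctured ones, with
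\begin{equation}\label{eq:rise}
m(b(p))-m(w(p))=\tfrac12\big(y(p)-x(p)\big)\quad\text{for all }p.
\end{equation}
This function is unique, and we call it the \emph{rise} from $x$ to $y$. If $S_x=S_y$ and the rise is the indicator function of a disc $R$, we say that $y$ is obtained by \emph{raising} $R$.

A crossing is \emph{active} for $x$ if all the edges at it are labelled $-1$. The complex $K(D)$ is spanned over $\F_2$ by the states with live resolution. Its differential $d$ sends $x$ to the sum of the live states obtained by adding one active crossing to $S_x$, keeping all the labels. Using only strictly live states gives a complex $K^\circ(D)$. By Lemma \ref{lem:convex} both are subquotients of sums of cochain complexes of simplices, so $d^2=0$. Both are graded by the degree.

The \emph{type} of a state consists of its labels together with the resolutions of its inactive crossings. Since $d$ preserves types, $K(D)=\bigoplus_\sigma K_\sigma$, where $\sigma$ runs over the types.

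The two homology theories will enter through the following notion. Let $\La$ be a field of characteristic $2$. A \emph{model} for $K(D)$ is a complex $(X,\partial)$ over $\La$, with a basis consisting of all the states, such that
\begin{enumerate}
\item[(M1)] if $y$ occurs in $\partial x$, then $S_x\subseteq S_y$, the degrees agree, and the rise from $x$ to $y$ is non-negative;
\item[(M2)] the terms with rise zero and $|S_y|\leq|S_x|+1$ are exactly those which add one active crossing, and they have coefficient $1$;
\item[(M3)] there are no terms with $S_x=S_y$ live, while if $S$ is not live, every term raising a disc of $S$ has a non-zero coefficient.
\end{enumerate}
Models for $K^\circ(D)$ are defined in the same way, using strictly live resolutions. Fixing the resolutions of some crossings gives a subquotient of $X$, called a \emph{face}, which corresponds to a partially resolved diagram.

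\begin{lemma}\label{lem:model}
A model $X$ is quasi-isomorphic to its subquotient spanned by the live states. There is a spectral sequence, respecting the degree, with $E^2=H(K(D))\otimes\La$ and converging to $H(X)$. The same holds for $K^\circ(D)$, and for faces.
\end{lemma}

\pf Work in one degree, and measure rises from a fixed state. Suppose that $S$ is not live, and choose a disc $R$ of $S$. Filter the states over $S$ by the total rise outside $R$. The associated graded differential consists of the terms raising $R$, so by (M3) the part of $X$ over $S$ is acyclic. By Lemma \ref{lem:convex} we may discard first an acyclic quotient and then an acyclic subcomplex, leaving the live states. Filter these by
$$
\phi(x)=|S_x|+\sum_r m_x(r),
$$
where $m_x$ is the rise from the fixed state to $x$. By (M1)--(M3) every term increases $\phi$, and those which increase it by $1$ form $d$.\done

\noindent We call a model, or a face, \emph{sharp} if this spectral sequence collapses at $E^2$. It suffices to check that the total dimensions agree, and they then agree in each degree.

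Reflecting $I$ interchanges the colors and the two resolutions. It replaces $K(D)$, the Khovanov complex and the sutured Floer complex by their duals. When comparing total dimensions for an even diagram, we may therefore assume that the punctured regions are black.

\section{Results for the Khovanov homology of alternating links}

\noindent In this section $F$ is a disc with holes and $D$ is connected. Each hole gives the Khovanov complex of $D$ an annular grading, which the differential does not increase. By definition, $MKh(\LL)$ is the homology of the part of the differential preserving all of these gradings \cite{Win}.

We identify states with Khovanov generators as follows. A circle carries $v_+$ if it is black just inside and labelled $-1$, or white just inside and labelled $+1$; otherwise it carries $v_-$. The degree then lists the annular gradings. Changing $v_+$ to $v_-$ is a rise by $1$ on the interior of the circle.

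\begin{prop}\label{prop:kh}
After extending scalars, Winkeler's complex is isomorphic to a sharp model for $K(D)$, all of whose disconnected faces are sharp. The isomorphism and the model are compatible with the filtrations obtained by filling in holes.
\end{prop}

\pf We first rewrite the Khovanov differential $\partial_0$. The band added at a crossing lies in a white region, and there are four cases. In each, one of the three non-zero terms of the merge or split map preserves all the labels:
$$
\begin{array}{ll}
\text{merging two circles with black interiors:} & v_+\otimes v_+\mapsto v_+\\
\text{merging an outer circle with an inner one:} & v_-\otimes v_+\mapsto v_-\\
\text{splitting a circle with white interior:} & v_-\mapsto v_-\otimes v_-\\
\text{splitting into an outer and an inner circle:} & v_+\mapsto v_+\otimes v_-.
\end{array}
$$
These are exactly the terms which add an active crossing. In each case, each of the other two terms is a rise by $1$ on the interior of one of the circles involved in the saddle. Such a term belongs to Winkeler's complex only if that circle is contractible in $F$.

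Next we twist, following \cite{Jae}. Let $\xi_p$ be the map changing $v_+$ to $v_-$ on the circle through $p$. Let $p,q$ be opposite edges at a crossing, and let $\eta$ be the reverse saddle map there. Then $\eta$ commutes with every $\xi_{p'}$, and
$$
\eta^2=0,\qquad \partial_0\eta+\eta\partial_0=\xi_p+\xi_q,\qquad(\xi_p+\xi_q)\eta=0.
$$
So conjugating $\partial_0+\sum t_{p'}\xi_{p'}$ by $1+c\eta$ adds $c$ to both $t_p$ and $t_q$. None of these maps increases an annular grading. Choose elements $t_p$ of a rational function field $\La$, subject only to the condition that they sum to zero along each component of $\LL$. Then $\partial_0+\sum t_p\xi_p$ is conjugate to $\partial_0$ by a filtered isomorphism. Let $X$ be its part preserving the degree.

Properties (M1) and (M2) follow from the first paragraph. The coefficient for raising a disc is the sum of the $t_p$ around its boundary. This vanishes exactly when the edges of the boundary form a union of components of $\LL$. In that case the circle contains all four edges at each crossing which it passes, so it is the only circle, as $D$ is connected. This proves (M3).

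Between strictly live states the differential of $X$ is exactly $d$. This proves sharpness for odd diagrams and for disconnected faces. Suppose that $D$ is even, with black punctured regions. The only further terms between live states start at a resolution with two circles bounding a white annulus, and end at a single circle bounding a white disc. Over such a two-circle resolution let $x^\pm$ be the states with all labels $\pm1$. The further terms say that $\partial x^+=\partial x^-$ in the live part, and $x^+$ occurs in no boundary. Replacing each $x^+$ by $x^++x^-$ turns the live part of $X$ into $K(D)\otimes\La$.\done

\section{Resolutions in sutured Floer homology}\label{sec:floer}

\noindent A \emph{weighting} assigns an element $\om(r)\in\La^\times$ to each region of $D$. Choose a point $z_r$ in each region. Since $D$ is checkerboard colored, the cover is also trivial over $F\times\{0\}$. Fix a sheet there, and let $\zeta_r$ be the lift of $z_r\times I$ starting on it. Write $SFH(D,\om)$ for the sutured Floer homology of $-\Si(\LL)$ twisted by the homomorphism
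$$
H_2(\Si(\LL))\to\La^\times,\qquad P\mapsto\prod_r\om(r)^{P\cdot\zeta_r}.
$$
The weights of punctured regions have no effect. Using the other lift of $z_r\times I$ amounts to inverting $\om(r)$. When regions merge in a resolution, their weights multiply.

We call $\om$ \emph{generic} if the weights of the unpunctured regions are multiplicatively independent. We call it \emph{special} if the punctured regions all have one color, the product of the weights of the other color is $1$, and this generates all relations among the weights of unpunctured regions. Both properties pass to partial resolutions. Put $K(D,\om)=K^\circ(D)$ for generic $\om$, and $K(D,\om)=K(D)$ for special $\om$. A disc $R$ has $\om(R)=1$ exactly when $\om$ is special and $\partial R$ is the only circle of its resolution.

We use two known theorems. The first is Juh\'asz's decomposition theorem \cite[Theorem 1.3]{Ju2}, in the twisted form of \cite[Theorem 3.4]{Mat} and \cite[Proposition 4.14]{AL}. Its proof identifies chain complexes, so it applies to any coefficient module.

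\begin{theorem}\label{thm:dec}
Let $(M',\gamma')$ be obtained from a balanced sutured manifold $(M,\gamma)$ by decomposing along a surface with no closed components. Suppose that each component of $R(\gamma)$ contains at most one closed boundary curve of the surface, and that this curve is homologically non-trivial there. For any homomorphism $\om:H_2(M)\to\La^\times$, the group $SFH(M',\gamma';\om)$ is a direct summand of $SFH(M,\gamma;\om)$.
\end{theorem}

\noindent The second is the link surgeries theorem of Ozsv\'ath and Szab\'o \cite[Theorem 4.1]{OS}, in the sutured form of \cite[Proposition 4.1]{GW1}.

\begin{theorem}\label{thm:cube}
Take an admissible Heegaard multi-diagram for the surgeries on an $n$-component framed link in a balanced sutured manifold. Counting holomorphic polygons, with the canonical generators $\Theta$ at the $\be$-corners, defines a differential on $\bigoplus_{S\in\{0,1\}^n}CF(\al,\be_S)$, and a quasi-isomorphism between this complex and $CF(\al,\be_\infty)$.
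\end{theorem}

\noindent The only curves which are computed in its proof are polygons among the $\be$-curves, and small triangles between Hamiltonian translates. The theorem therefore holds unchanged, over any commutative $\F_2$-algebra, when polygons are weighted by their multiplicities at points which those curves avoid.

\subsection*{The Heegaard diagram}
Let $D$ be connected, with at least one crossing. Choose a small disc $\Delta_e$ about each crossing $e$, and a point on each of the four edge-ends in it. Let $\widetilde F\to F$ be the double cover branched at these points and trivial over $F_0=F-\bigcup\Delta_e$. Let $z_r',z_r''$ be the lifts of $z_r\in F_0$, with $z_r'$ on $\zeta_r$. Each edge $p$ contains an arc joining two branch points, whose preimage is a circle $\al_p$. Pushing these arcs up and the rest of the link down puts $\LL$, and each of its resolutions, in bridge position. Thus $\widetilde F$ is a Heegaard surface for all their covers.

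Every generator below has one point on each $\al_p$, lying near one of the two ends of $p$. We record that end by a label $x(p)=\pm1$. For a polygon $\psi$ from $x$ to $y$ put $m_\psi(r)=n_{z_r'}(\psi)+n_{z_r''}(\psi)$. Projecting the $\al$-boundary of $\psi$ to $F$ shows that the ends can be named so that $m_\psi$ always satisfies (\ref{eq:rise}); the label $-1$ then means the initial end on every edge, or the terminal end on every edge. So $m_\psi$ is the rise whenever $\psi$ avoids $\partial\widetilde F$. The class of $\sum x(p)\,p$ defines the grading $k$ of the introduction. Up to sign, a difference of these gradings is twice the projection of the difference of the $Spin^c$ structures.

The preimage of $\Delta_e$ is a torus with two holes. A resolution of $e$, or the crossing itself, is presented by two disjoint arcs in $\Delta_e$ which pair the branch points. The preimages of both arcs form a system of $\be$-curves; we call this the \emph{symmetric} system. One handleslide inside the torus replaces one of the two by a curve $c_e$ parallel to a hole. To choose which, note that a generator with all labels $-1$ occupies two opposite branch points in $\Delta_e$, and let $q_e$ be one of them. For $i=0,1$ let $\be_e(i)$ be the preimage of the arc of the $i$-resolution ending at $q_e$.

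These two curves meet once. With the $c_e$, and a curve $\be_e(\infty)$ for the crossing, they give a multi-diagram for the surgeries on the lifted crossing arcs. As in \cite{OS}, the maps run from the $0$- to the $1$-resolution when the cover is oriented as $-\Si(\LL)$. A non-negative periodic domain has rise zero, so it vanishes over $F_0$ and has no $\al$-boundary. The usual Hamiltonian translates of the $\be$-curves therefore make the multi-diagram admissible. We weight each polygon by $\prod\om(r)^{n_{z_r'}}$. Polygons among the $\be$-curves avoid the preimage of $F_0$, so Theorem \ref{thm:cube} applies. The resulting complex computes $SFH(D,\om)$, and each face computes the corresponding group for a partial resolution.

In index calculations we allow domains to cover the discs which cap off $\partial\widetilde F$. We write $\overline R$ for a region $R$ with its components of $\partial F$ capped off.

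\begin{lemma}\label{lem:sym}
In the symmetric diagram for a resolution $S$, the generators are the states over $S$. Each region $R$ of $S$ has two lifts $R',R''$. The chain $\sum(n'_R\overline{R}{}'+n''_R\overline{R}{}'')$ is a domain from $x$ to $y$ exactly when $m=n'+n''$ satisfies (\ref{eq:rise}), and its Maslov index is then $\sum_Rm(R)\chi(\overline R)$. The differential vanishes if $S$ has no disc. The coefficient for raising a disc $R$ is $1+\om(R)$.
\end{lemma}

\pf Along a circle of $S$ the $\al$- and $\be$-arcs alternate, so a generator occupies either all the initial ends or all the terminal ends of its edges. At a branch point, the two lifts of the adjacent black region fill one pair of opposite quadrants, and those of the white region fill the other pair. The corner conditions are therefore (\ref{eq:rise}).

Now apply Lipshitz's formula $\mu=e+n_x+n_y$ \cite{Lip}. Consider a circle with $2\ell$ branch points, lying between $R_1$ and $R_2$. Its corners contribute $-\frac\ell2(m(R_1)+m(R_2))$ to the Euler measure, and it contributes the opposite amount to $n_x+n_y$. This leaves the stated index. An unpunctured region other than a disc has $\chi\leq0$, so without discs there is no non-negative domain of index $1$ avoiding $\partial\widetilde F$. The lifts of a disc are embedded polygons, each of which counts once \cite{Ras}.\done

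\noindent The lemma also covers a diagram which is a single circle, if we put two branch points on it.

Return to the multi-diagram. Consider the part of the differential which preserves $S$ and has rise zero. It is the Floer differential for the surface obtained by puncturing every region. By handleslide invariance and Lemma \ref{lem:sym}, the summand with given $S$ and given labels is acyclic, unless the labels are constant along the circles of $S$. In the latter case the summand has one generator, because $\be_e$ passes through just one of the two occupied ends at each crossing. We identify that generator with the state. The handleslide map joins it to the corresponding symmetric generator by a triangle of index zero supported in the tori. Hence the domains of Lemma \ref{lem:sym} can be carried to the multi-diagram, with the same indices and the same multiplicities over $F_0$.

Suppose that $e\notin S_x$ is active for $x$. Over $q_e$ an $\al$-curve, $\be_e(0)$ and $\be_e(1)$ pass through one point, and after a perturbation they bound a small triangle. Its corner on the $\al$-curve and $\be_e(0)$ is a black quadrant, since $\be_e(0)$ cuts off a black corner. By (\ref{eq:rise}), the black quadrants are the ones through which a domain leaves a point labelled $-1$. The triangle is thus correctly oriented. Together with the usual small triangles on the other curves, it gives a class of index zero from $x$ to the state with $e$ added. We call this the \emph{small class}.

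A \emph{height function} for a state $x$ is an integer-valued function $h$ on the regions of $D$ with $h(b(p))-h(w(p))=\frac12(1+x(p))$ for all $p$. If one exists, it is constant on each region of $S_x$, and we put
$$
I(x,h)=\sum_{R\text{ a region of }S_x}h(R)\chi(\overline R).
$$

\begin{lemma}\label{lem:index}
Let $x,y$ be states with $S_x\subseteq S_y$ and with height functions $h_x,h_y$. Let $\psi$ be a polygon class from $x$ to $y$, whose other corners are canonical generators, with $m_\psi=h_y-h_x$. Then its Maslov index is $I(y,h_y)-I(x,h_x)$.
\end{lemma}

\pf Let $x^-,y^-$ be the states over $S_x,S_y$ with all labels $-1$. Splice together a domain from $x$ to $x^-$ with $m=-h_x$, the small classes from $x^-$ to $y^-$, and a domain from $y^-$ to $y$ with $m=h_y$. By Lemma \ref{lem:sym} the resulting class $\psi_0$ has the stated index. The difference $P=\psi-\psi_0$ is a periodic domain with $m_P=0$. Put $a(r)=n_{z_r'}(P)=-n_{z_r''}(P)$.

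A crossing in $S_x$ has the $1$-resolution along the whole polygon. On the sheet away from $c_e$, its two black corners are joined by a path which meets no curve. So $a$ is constant on each black region of $S_x$. In the same way, $a$ is constant on each white region of $S_y$. Subtract from $P$ the domains $a(R)(\overline R{}'-\overline R{}'')$ for all of these regions. They are periodic domains at $x$ or at $y$, and have index zero by Lemma \ref{lem:sym}. What remains vanishes over $F_0$. It is therefore a sum of thin periodic domains between translates of $\be$-curves, and these also have index zero.\done

\begin{prop}\label{prop:floer}
Let $D$ be connected and let $\om$ be generic or special. There is a model $X$ for $K(D,\om)$ whose homology is $SFH(D,\om)$, and whose faces compute the groups of the partial resolutions. Suppose that a state has a height function. Give the other states of its degree the height functions obtained by adding rises. Then $\partial$ lowers
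$$
\delta(x)=-|S_x|-I(x,h_x)
$$
by $1$ in that degree.
\end{prop}

\pf For a single circle use Lemma \ref{lem:sym}. Otherwise, cancel the acyclic summands found above, to obtain a complex $X$ spanned by the states. Each term of its differential is a sum over zigzags of holomorphic polygons and reversed bigons, where the reversed bigons have rise zero. This gives (M1). A zigzag which adds $j$ crossings splices to a polygon class of Maslov index $1-j$. Lemma \ref{lem:index} then gives the statement about $\delta$.

The part of $X$ over one resolution is homotopy equivalent to the symmetric complex, and has the same number of generators. So its differential vanishes when that of the symmetric complex does. Applying the same equivalence with every region outside a disc $R$ punctured shows that the terms raising $R$ are non-zero when $\om(R)\neq1$. This is (M3).

For (M2), a term of rise zero which adds one crossing $e$ counts triangles supported in the tori. The labels at $e$ are all equal, since they are constant along both resolutions. If they are $-1$, every such class differs from the small class by thin periodic domains. Only the small class is non-negative, and it counts once.

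Suppose that they are $+1$, and that there is a holomorphic triangle. Keep its part over $\Delta_e$, and use small triangles elsewhere. This produces a class of index zero and rise zero between two states with all labels $+1$. These states have the height function equal to $1$ on black and $0$ on white. Adding $e$ lowers the Euler characteristic of the black part by $1$, so Lemma \ref{lem:index} gives index $-1$, a contradiction.\done

\noindent Finally we show that the twisting does not change the homology we want.

\begin{lemma}\label{lem:untwist}
Let $D$ be connected. If $D$ is odd, or $\om$ is special, then a rescaling of the generators identifies the twisted complex $CF(\al,\be_\infty)$ with the untwisted complex tensored with $\La$.
\end{lemma}

\pf We must show that every periodic domain $P$ has weight $1$. It has rise zero; put $a(r)=n_{z_r'}(P)=-n_{z_r''}(P)$. Let $u,f,v,g$ be the regions at a crossing $e$ in counterclockwise order, with $u$ black. Collapse the two holes of the torus over $\Delta_e$. With suitable orientations, the $\al$-boundary of $P$ in this torus is homologous to
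$$
(a(u)-a(v))\,[\be_e(0)]+(a(f)-a(g))\,[\be_e(1)].
$$
It must be a multiple of $[\be_e(\infty)]=[\be_e(0)]\pm[\be_e(1)]$. Hence $a(u)-a(v)=\epsilon\,(a(f)-a(g))$, where the sign $\epsilon$ is the same at every crossing because $D$ is alternating. Therefore
$$
\sum_e(a(u)-a(v))^2=\epsilon\sum_e(a(u)-a(v))(a(f)-a(g))=0,
$$
since the coefficient of each white region in the second sum telescopes around its boundary. As $D$ is connected, $a$ is constant on each color. It vanishes on any color which has a punctured region, so $P$ has weight $1$.\done

\section{Filtering by a boundary component}

\noindent Let $D$ be connected. Let $F'$ be obtained from $F$ by capping off one boundary component, lying in the region $r$, and assume that $\partial F'\neq\emptyset$. Suppose that $X'$ is a model for $K(D\subset F')$, and that its terms with rise zero at $r$ form a model $X$ for $K(D\subset F)$. This is the case for the models of Proposition \ref{prop:kh}. It is also the case for those of Proposition \ref{prop:floer}, if $\om$ is special on $F'$, or generic with $D$ odd in $F'$.

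Filtering $X'$ by the rise at $r$ gives a spectral sequence from $H(X)$ to $H(X')$. This is the spectral sequence which \emph{fills in} the boundary component. Multiply each term of $X'$ by $U^{m(r)}$, where $m$ is its rise, to get a complex $\cX$ over $\La[U]$ which is graded by $H_1(F)$. Then $\cX/U=X$ and $\cX/(U-1)=X'$. The graded module $H(\cX)$ determines the spectral sequence, with a summand $\La[U]/U^j$ corresponding to a $j$-th differential.

As in Lemma \ref{lem:model}, we may discard the states which are not live in $F$. Let $\cA$ be spanned by the states which are live in $F'$, and $\cY$ by the rest. In a resolution belonging to $\cY$, the region $\rho$ containing $r$ is a disc in $F'$, and it is the only disc. By Lemma \ref{lem:convex}, $\cY$ is a quotient complex of $\cX$ if $r$ is black, and a subcomplex if $r$ is white.

If two resolutions in $\cY$ are nested, one of their discs is cut from the other along arcs, and any further piece would be a second disc. So the two discs agree, and $\cY=\bigoplus_\rho\cY_\rho$. Here $\cY_\rho/U$ is the live part of the disconnected face of $X$ in which $\partial\rho$ is a split circle. The skein complex of that face is a sum of two isomorphic complexes $K_\rho^{low}$ and $K_\rho^{high}$, distinguished by the label on $\partial\rho$. We name them so that raising $\rho$ takes the first to the second.

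\begin{lemma}\label{lem:fill}
Suppose that $X'$ is sharp, and that the disconnected faces of $X$ are sharp.
\begin{enumerate}
\item The torsion of $H(\cX)$ is annihilated by $U$.
\item If $r$ is black, every class in $H(K_\rho^{high})$ is a permanent cycle in the spectral sequence of Lemma \ref{lem:model} for $X$.
\item If $X$ is also sharp, the graded dimensions of the free and torsion generators of $H(\cX)$ depend only on $D\subset F\subset F'$.
\end{enumerate}
\end{lemma}

\pf The rank of $H(\cA)$ is $\dim H(X')=\dim H(K(D\subset F'))$. The filtration $\phi$ shows that $\dim H(\cA/U)$ is at most this number. So $H(\cA)$ is free, and the spectral sequence of $\cA/U$ collapses at $E^2$.

Filter $\cY_\rho$ by $\phi$, omitting from its definition the regions inside $\rho$. By (M3), the first differential carries each low state to a non-zero multiple of $U$ times the corresponding high state. The next page is $K_\rho^{high}$, with $U$ acting as zero and with differential $d$. Thus $H(\cY_\rho)$ is torsion, and its dimension over $\La$ is at most $n=\dim H(K_\rho^{high})$. On the other hand $\dim H(\cY_\rho/U)=2n$, since the face is sharp, so $H(\cY_\rho)$ has $n$ cyclic summands. Hence $U$ annihilates $H(\cY_\rho)$, and the spectral sequence just described has no further differentials. In the long exact sequence for $\cA$, $\cX$ and $\cY$, the torsion of $H(\cX)$ injects into $H(\cY)$ when $r$ is black, and is the image of $H(\cY)$ when $r$ is white. This proves (1).

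For (2), let $\xi$ be a $d$-cycle in $K_\rho^{high}$ of filtration $j$. We have just seen that $\xi$ is the leading term of the reduction modulo $U$ of a homogeneous cycle of $\cY_\rho$. The connecting map from the torsion module $H(\cY)$ to the free module $H(\cA)$ is zero, so this cycle lifts to $\cX$. Reducing modulo $U$ gives a cycle $\eta+\zeta$ of $X$, where $\eta$ has leading term $\xi$ and $\zeta\in\cA/U$. If the leading term of $\zeta$ has filtration at most $j$, it is a $d$-cycle, because $d\xi=0$. It is then the leading term of a cycle of $\cA/U$, which we may subtract. After finitely many steps the leading term of $\eta+\zeta$ is $\xi$.

For (3), let $P$, $P'$ and $P_Y$ be the Poincar\'e polynomials, graded by $H_1(F)$, of $H(K(D\subset F))$, $H(K(D\subset F'))$ and $\bigoplus_\rho H(K_\rho^{high})$. Let $P_\infty$ and $P_t$ count the free and torsion generators of $H(\cX)$, and let $z$ be the degree of $U$. Sharpness of $X$ gives $P=P_\infty+(1+z)P_t$. Comparing Hilbert series in the long exact sequence gives
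\begin{equation}\label{eq:hilb}
P_\infty=P'\pm(1-z)(P_Y-P_t),
\end{equation}
with the upper sign for black $r$ and the lower sign for white $r$. These two equations determine $P_t$ and $P_\infty$.\done

\section{Sutured Floer results for alternating branch loci}

\noindent Lemma \ref{lem:model} and Proposition \ref{prop:floer} bound the Floer homology from above. The main step is the opposite bound.

\begin{prop}\label{prop:main}
Let $D\subset F$ be alternating, but not necessarily connected. Suppose that $\om$ is generic, or that $F$ is planar and $\om$ is special. Then
$$
\dim SFH(D,\om)\geq\dim H(K(D,\om)).
$$
\end{prop}

\pf We use induction on the number of crossings. The case of a single circle is Lemma \ref{lem:sym}.

\medskip\noindent{\bf Step 1: disconnected diagrams.} We reduce these to connected diagrams with generic weightings and no more crossings. Here $K(D,\om)=K^\circ(D)$.

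Suppose that some simple closed curve $c\subset F-D$ does not separate $F$. Then $F$ is not planar, so $\om$ is generic. The preimage of $c\times I$ is a pair of product annuli satisfying the hypothesis of Theorem \ref{thm:dec}. Decomposing along them replaces $F$ by the surface cut along $c$. This lowers the genus, keeps $\om$ generic, and does not change the underlying complex $K^\circ(D)$.

Otherwise, some curve in $F-D$ separates $D$ into non-empty diagrams $D_1$ and $D_2$, each of which is alternating in $F$. Place the first link below $F\times\{\frac12\}$ and the second above it, and decompose along the preimage of this level. Theorem \ref{thm:dec} gives
$$
\dim SFH(D,\om)\geq\dim SFH(D_1,\om_1)\cdot\dim SFH(D_2,\om_2),
$$
while $K^\circ(D)=K^\circ(D_1)\otimes K^\circ(D_2)$. The weight of a region of $D_i$ is a product of the factors $\om(r)^{\pm1}$ over the regions $r$ of $D$ inside it. The region of $D_1$ containing $D_2$ contains regions of both colors. Hence a relation for $\om_1$ cannot pull back to a power of the special relation, which involves precisely the regions of one color. So $\om_1$ is generic, and so is $\om_2$. Now repeat.

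\medskip\noindent{\bf Step 2: the ends of a higher differential.} Let $D$ be connected, with at least one crossing, and let $X$ be the model of Proposition \ref{prop:floer}. If $\om$ is special, we may assume by Lemma \ref{lem:untwist} and reflection that the punctured regions are black. By induction, every proper face of $X$ is sharp.

Suppose that $X$ is not sharp, and let $d^j$, with $j\geq2$, be the first non-zero differential after $d$. It acts on $\bigoplus_\sigma H(K_\sigma)\otimes\La$. Choose types $\sigma,\sigma'$ for which its component from $H(K_\sigma)$ to $H(K_{\sigma'})$ is non-zero. We can compute $d^j$ by cancelling $d$ inside each $K_\sigma$, which does not alter labels. So the rise $m$ from $\sigma$ to $\sigma'$ is non-negative, and $d^j$ lowers $\delta$ by $1$ wherever $\delta$ is defined.

Suppose that $\sigma$ gives the $1$-resolution to an inactive crossing $e$. Then $K_\sigma$ is a summand of the skein complex of the face in which $e$ is $1$-resolved. That face is a sharp subcomplex of $X$, so $d^j$ vanishes on $H(K_\sigma)$ by naturality, a contradiction. Dually, suppose that $\sigma'$ gives the $0$-resolution to an inactive crossing $e$. The face in which $e$ is $0$-resolved is a sharp quotient of $X$. The projection to it annihilates the image of $d^j$, but detects the $H(K_{\sigma'})$-component. This is again a contradiction. We conclude:
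\begin{center}
\emph{every inactive crossing is $0$-resolved in $\sigma$, and $1$-resolved in $\sigma'$.}
\end{center}

\medskip\noindent{\bf Step 3: comparing gradings.} Let $x$ and $y$ be live states of types $\sigma$ and $\sigma'$ occurring in a non-zero homogeneous component of $d^j$. By Step 2, the two edges bounding any black corner have the same label in $x$. Likewise, the two edges bounding any white corner have the same label in $y$. By (\ref{eq:rise}),
$$
m(b(p))+\tfrac12(1+x(p))=m(w(p))+\tfrac12(1+y(p)).
$$
The left side agrees on the two edges at a black corner, and the right side agrees on the two edges at a white corner. Since $D$ is connected, the common value is a constant $\kappa$. An edge beside a punctured region shows that $\kappa$ is $0$ or $1$.

If $\kappa=0$, then $m\geq0$ forces $m=0$, and all the labels of $x$ and $y$ are $-1$. With the zero height function,
$$
\delta(x)-\delta(y)=|S_y|-|S_x|=\phi(y)-\phi(x)=j\geq2,
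$$
which is impossible.

So $\kappa=1$, and $m$ takes only the values $0$ and $1$. The state $x$ has the height function equal to $1-m$ on black and $0$ on white. Adding $m$ gives the height function of $y$, equal to $1$ on black and $m$ on white. The sum of $|S|$ and the Euler characteristic of the capped black part of $S$ does not depend on $S$. Therefore
\begin{equation}\label{eq:key}
1=\delta(x)-\delta(y)=\sum_{\substack{R\text{ black in }S_x\\ m(R)=1}}\chi(\overline R)\ +\sum_{\substack{R\text{ white in }S_y\\ m(R)=1}}\chi(\overline R).
\end{equation}
All the regions in these sums are unpunctured, because $m$ is non-zero on them. If $\om$ is generic, none of them is a disc, and the right side is at most $0$. This contradiction completes the generic case.

\medskip\noindent{\bf Step 4: special weightings.} Now $F$ is planar, and we use a further induction on the number of its boundary components. If $F$ is a disc, the live resolutions are single circles. None of these resolutions contains another, so the live part of $X$ has no differential and $X$ is sharp.

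Otherwise, cap off one boundary component, lying in a black region $r$, to obtain $F'$. Extend $\om$ to a special weighting on $F'$. The model $X'$ is sharp by induction. If $r$ is still punctured, then $X=X'$ and we are done. If not, $r$ is a disc in $F'$, because $D$ is a connected planar diagram. Since $\kappa=1$ and $m(r)=0$, every edge of $r$ is labelled $+1$ in $\sigma$. The crossings at $r$ are then inactive, and hence $0$-resolved. Thus $K_\sigma$ is a summand of $K_\rho^{high}$ with $\rho=r$. By Lemma \ref{lem:fill}(2), $d^j$ vanishes on $H(K_\sigma)$, a contradiction.\done

\noindent{\bf Proof of Theorem \ref{thm:genus}:} Choose $\om$ generic if $D$ is odd, and special if $D$ is even. By Lemma \ref{lem:untwist} and Proposition \ref{prop:floer}, $SFH(-\Si(\LL))\otimes\La$ is the homology of a model for $K(D)$. By Proposition \ref{prop:main} this model is sharp when $D$ is odd or $F$ is planar.

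For any $D$, the untwisted complex is a specialization of the complex twisted by algebraically independent weights, and specializing cannot decrease the dimension of the homology. The model for such weights is sharp, so
\begin{equation}\label{eq:bounds}
\dim H(K^\circ(D),k)\ \leq\ \dim SFH(-\Si(\LL),k)\ \leq\ \dim H(K(D),k).
\end{equation}
A state of $K(D)$ which is not in $K^\circ(D)$ is a single contractible circle, and has degree $0$. So the two bounds agree for $k\neq0$.

For the last statement, choose a generic weighting on $F'$. By Theorem \ref{thm:cube}, applied over $\La[U]$, and Lemma \ref{lem:untwist}, the module $H(\cX)$ encodes the untwisted Floer spectral sequence. Proposition \ref{prop:main} supplies the hypotheses of Lemma \ref{lem:fill}, and part (1) of that lemma is the claim.\done

\noindent{\bf Proof of Theorem \ref{thm:planar}:} By Proposition \ref{prop:kh} and Theorem \ref{thm:genus}, both sides are isomorphic to $H(K(D),k)$. To fill in a hole, choose a weighting on $F'$ which is generic or special according as $D$ is odd or even there. By Propositions \ref{prop:kh} and \ref{prop:main}, both the Khovanov and the Floer models satisfy all the hypotheses of Lemma \ref{lem:fill}. By part (1), only the first differentials can be non-zero. By part (3), the two spectral sequences have the same graded dimensions on every page, and their first differentials have the same graded ranks. They are therefore isomorphic.\done

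\section{Examples}\label{sec:ex}

\noindent{\bf Example 0:} Let $F$ be an annulus and let $D$ be odd. After a reflection we may assume that the hole lies in a white region. The regions of a live resolution are all annuli, so $|S|$ is constant and $d=0$. Fill in the hole. Since $d=0$, we have $P=P'+(1+z)P_Y$ in the notation of Lemma \ref{lem:fill}, and (\ref{eq:hilb}) gives $P_t=P_Y$ and $P_\infty=P'$. The live resolutions in the disc are the $\det(\LL)$ resolutions with one circle. Each contributes one generator in annular grading $+1$ and one in grading $-1$.

On the Floer side, the filtered complex is the knot Floer complex of $\widetilde B$, computed with two pairs of basepoints. Its limit has a generator in each of the gradings $2\tau(\widetilde B,\mathfrak s)\pm1$, up to an overall sign, for each $\mathfrak s$. So $\tau(\widetilde B,\mathfrak s)=0$ for all $\mathfrak s$, as in \cite{Rob1}.

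\medskip\noindent{\bf Example 1:} Let $D$ be the closure of $\sigma_1^n\in B_2$ in the annulus, with black punctured regions. The live resolutions are $\emptyset$, with two circles, and the $n$ singletons, each with one contractible circle. There are $2n+4$ states and $d$ has rank $1$, so both theories have dimension $2n+2$. The complex $K^\circ(D)$ has only $4$ generators. This shows why single circles must be kept for even diagrams.

\medskip\noindent{\bf Example 2:} Let $D\subset S^2$ be the alternating pretzel diagram whose black graph consists of three paths, of lengths $a,b,c$, joining two vertices $u$ and $v$. Remove discs from $u$, from $v$, and from one white region, so that $F$ is a pair of pants. The live resolutions are the $abc$ spanning forests with two components which separate $u$ from $v$, and the $ab+bc+ca$ spanning trees. The states with all labels $-1$ make up a single degree $k$. In that degree $K(D)$ consists of the first two terms of
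$$
(\F_2^a\to\F_2)\otimes(\F_2^b\to\F_2)\otimes(\F_2^c\to\F_2),
$$
where each map adds the coordinates. The kernel of $d$ has dimension $(a-1)(b-1)(c-1)$, and its cokernel has dimension $a+b+c-1$. They lie in adjacent $\delta$-gradings. For $(a,b,c)=(2,3,5)$,
$$
SFH(-\Si(\LL),k)\cong MKh(\LL,k)\cong\F_2^{\,8}\oplus\F_2^{\,9}.
$$
The Euler characteristic is $\pm1$, so the parity argument used in the annulus could not have given this rank.

\end{document}
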